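\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{A B\'ezout theorem for equilibrium measures in planar rational external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the real axis, the degree of a rational external field controls the number of intervals in the support of the equilibrium measure. We extend this principle to the complex plane, where the boundary of the support need not be algebraic. For every weakly admissible external field whose gradient is rational of degree $m$, with $q$ additional pointwise charges, the support meets every real algebraic curve of degree $k$ in at most
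$$15k^2m^2+2kq$$
connected components. No sign or nondegeneracy condition is imposed on the Laplacian of the field, and the order of the bound is sharp in each of $k$, $m$, $q$ separately. For a polynomial field of degree $d$ with $q$ charges, at most $q+d^2/2$ disjoint gaps appear on a given line during the entire evolution with respect to the mass. For an arbitrary real analytic field, the support meets every analytic arc in finitely many intervals, and therefore has a tangent cone at each point. We also construct polynomial fields of degree $d$ whose support has at least $d^3/108$ components, which for large $d$ is far more than the possible number of wells.
\end{abstract}

\section{Introduction}

This paper deals with equilibrium problems in the plane of the variable $z=x+iy$, in external fields such as
\begin{equation}\label{model}
Q(z)=P(x,y)+\sum_{j=1}^q\gamma_j\log|z-z_j|,\qquad \gamma_j<0,
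\end{equation}
where $P$ is a real polynomial and the points $z_j$ carry repellent charges. In general, an {\it external field} will be a continuous function $Q:\C\to(-\infty,+\infty]$ which is real analytic on the nonempty open set $D=\{Q<\infty\}$. We call it {\it rational of type} $(m,q)$, with $m\geq1$, if $2\,\partial Q/\partial z=a(z,\bar z)$ on $D$, where
\begin{equation}\label{rational}
a(z,w)=\frac{A(z,w)}{B(z,w)}+\sum_{j=1}^q\frac{\gamma_j}{z-z_j},\qquad \deg A\leq m,\quad\deg B\leq m-1,
\end{equation}
$A$ and $B$ are polynomials, $B(z,\bar z)\neq0$ on $D$, and $z_j\notin D$. The field \eqref{model} has type $(d-1,q)$ if $\deg P=d\geq2$. The field
$$\frac12\sum_{j=1}^n\gamma_j\log(|z-z_j|^2+\beta_j^2),\qquad\gamma_j\in\R,\quad\beta_j>0,$$
created by $n$ attractors and repellents at heights $\beta_j$ above the plane, has type $(2n+1,0)$.

We always assume that $Q$ is {\it weakly admissible} for the mass $t>0$, that is,
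$$\liminf_{z\to\infty}\,(Q(z)-t\log|z|)>-\infty.$$
It is {\it admissible} if this limit is $+\infty$. Write $V^\mu(z)=-\int\log|z-\zeta|\,d\mu(\zeta)$. By \cite[Theorem 3.4]{BLW}, the weighted energy $\int(V^\mu+2Q)\,d\mu$ has a unique minimizer $\mu_t$ among the positive measures of mass $t$. This measure has finite logarithmic energy, and for some constant $c_t$ the function
\begin{equation}\label{defu}
u_t=Q-g_t,\qquad\text{where}\quad g_t=c_t-V^{\mu_t},
\end{equation}
is nonnegative and vanishes on the support $S_t$ of $\mu_t$ (see Section \ref{aux}). Thus $S_t$ lies in the {\it contact set} $K_t=\{u_t=0\}$. Both sets are compact in the admissible case. On its support, the equilibrium measure has density $\Delta Q/2\pi$, see \cite{HM}, so the whole problem is to describe $S_t$.

When the conductor is the real axis, the Cauchy transform of $\mu_t$ satisfies a quadratic equation. Consequently the support is a finite union of intervals in an admissible analytic field \cite{DKM}, and in a rational field their number is bounded in terms of the degree \cite{MOR,OrSL}. Such a bound is the first step in drawing a phase diagram. For example, Orive, S\'anchez Lara and Wielonsky \cite{OSW} use it to reduce the weakly admissible problem for an attractor and a repellent to four cases, and then determine which ones occur. A radially symmetric version of their problem in higher dimension is solved in \cite{OW}.

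In the plane there is no such quadratic equation. Sakai's theorem \cite{Sakai} shows that $\partial S_t$ is piecewise analytic where $\Delta Q>0$, but it gives no bounds. It does not apply at the zeros of $\Delta Q$, where corners may appear; see \cite{Ye} for a model of this degeneracy. For fields that are merely $C^\infty$, the boundary can be very irregular \cite{Sch}. Bounds in terms of the degree are known when $\Delta Q$ is constant. The complement of $S_t$ then consists of quadrature domains, $\partial S_t$ is algebraic, and its topology was determined by Lee and Makarov \cite{LM}. The theory of quadrature domains has recently been extended to some special radial weights \cite{GM,Gr}. Algebraicity is lost, however, already for $Q=|z|^4+|z|^2+x$ (Proposition \ref{transc} below). We know of no earlier bound for the number of intervals in which the support meets a line, even for a general quartic field.

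Our purpose is to show that the supports nevertheless intersect algebraic curves as if they were semialgebraic sets of bounded degree. The bounds do not depend on the mass, on the coefficients of the field, or on the positions and strengths of the charges. We do not obtain an upper bound for the number of components of $S_t$ itself, and that question remains open.

The proofs rest on two classical ideas. The first is to count the regions where a function has constant sign by means of the maximum principle and the Jordan curve theorem. In obstacle problems it goes back to Lewy and Stampacchia \cite{Lewy,LS}; see also \cite{Sakag}. The second is to count the zeros of a transcendental function from algebraic information on its boundary values, as Petrov did for elliptic integrals \cite{Pe}. We combine it with a separate count of the orientation reversing zeros, as is customary for harmonic polynomials \cite{KS}.

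The paper is organized in the following way. Section 2 treats the fields \eqref{model} along a line, for all masses at once. Section 3 contains the main result, Theorem \ref{main}, then its counterpart for real analytic fields, and the examples that show sharpness. The facts from potential theory used along the way are collected in Section 4, whose proofs do not depend on the results of Sections 2 and 3. For the standard facts of real algebraic geometry we refer to \cite{BCR}.

\section{Polynomial field with a finite number of charges: A bound for the gaps on a line}

Let $\gamma\subset D$ be a regular analytic arc. Near $\gamma$ there is a unique harmonic function $h$ with the same values and the same gradient as $Q$ on $\gamma$. We put
\begin{equation}\label{Wv}
W=Q-h,\qquad v_t=h-g_t=u_t-W.
\end{equation}
The function $v_t$ is superharmonic, it is harmonic off $S_t$, and it equals $u_t\geq0$ on $\gamma$. By Proposition \ref{basic}, it is of class $C^1$, it decreases with $t$, and it vanishes together with its gradient on $K_t\cap\gamma$. The next lemma shows that the points of $K_t\cap\gamma$ separate the regions where $v_t$ is positive.

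\begin{lemma}\label{separate}
Let $\Omega$ be the plane or a disk centered on $\R$. Let $v:\Omega\to(-\infty,+\infty]$ be continuous, superharmonic, and nonnegative on $\Omega\cap\R$. If $v(x_0)=0$ and $\nabla v(x_0)=0$ at a real point $x_0$, then no component of $\{v>0\}$ contains real points on both sides of $x_0$.
\end{lemma}
\begin{proof}
Otherwise, join two such points by a simple polygonal path in $\{v>0\}$ which meets $\R$ finitely often. It has a subarc which lies in an open half-plane, except for its two real endpoints, and these are on opposite sides of $x_0$. This subarc and the segment between its endpoints bound a Jordan domain in $\Omega$, which contains a half-disk centered at $x_0$. By the minimum principle, $v>0$ in that domain. Hopf's lemma then gives $\nabla v(x_0)\ne0$.
\end{proof}

By a {\it gap} on a line $\ell$ we mean a bounded component of $\ell\setminus K_t$, for some $t>0$. Since $K_t$ increases with $t$, two gaps are either nested or disjoint.

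\begin{theorem}\label{line}
Let $Q$ be of the form \eqref{model}, with $\deg P=d\geq2$, and admissible for every mass. On any line, a family of pairwise disjoint gaps, corresponding to equal or different masses, has at most $q+d^2/2$ members.
\end{theorem}
\begin{proof}
We may take $\ell=\R$. Let $H$ be the polynomial in $z$, of degree at most $d$, such that $\Re H=P$ and $H'=P_x-iP_y$ on $\R$. The functions \eqref{Wv} are now defined in the whole plane, with
$$h=\Re H+\sum_j\gamma_j\log|z-z_j|,\qquad W=P-\Re H=y^2W_1,$$
where $W_1$ is a real polynomial of degree at most $e=d-2$.

Take a finite family of disjoint gaps, and add to it the two unbounded components of $\R\setminus K_t$ for the largest mass involved. The intervals remain disjoint. To an interval $I$ of the family, with mass $t$, attach the component $U_I$ of $\{v_t>0\}$ that contains it. These domains are pairwise disjoint. Indeed, if $I'$ has mass $t'\geq t$ and $U_{I'}$ meets $U_I$, then $U_{I'}\subset U_I$ because $v_{t'}\leq v_t$. Thus $U_I$ contains real points on both sides of an endpoint of $I$, which Lemma \ref{separate} forbids.

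At most $q$ of the domains contain a charge. If $U_I$ meets a component of $\{W<0\}$, then it contains that component, since $v_t\geq-W$. In any remaining domain we have $u_t=v_t+W>0$, so $v_t$ is harmonic and the domain is unbounded. Now,
$$v_t=\Re H+\Big(\sum_j\gamma_j-t\Big)\log|z|+(\text{a function harmonic at }\infty).$$
If $H$ is constant, then $v_t\to-\infty$ and no $U_I$ is unbounded. Otherwise, $\{v_t>0\}$ meets each large circle in $\deg H$ arcs, one around each ray on which the leading term of $H$ is positive. An unbounded $U_I$ therefore contains the tail of one of these rays. Hence the number of gaps is at most $q+b+d-2$, where $b$ is the number of components of $\{W<0\}$.

For a small generic $\eps>0$, the set $\{W_1<-\eps,\ y\neq0\}$ has at least $b$ components, and the curve $W_1=-\eps$ is smooth. By Harnack's theorem, this affine curve has at most $(e^2-e+2)/2$ components, and so the same bound holds for $\{W_1<-\eps\}$. The latter set meets $\R$ in at most $e/2+1$ intervals, and removing one of them adds at most one component. Thus $b\leq e^2/2+2$, and $q+b+d-2\leq q+d^2/2$.
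\end{proof}

The coefficient of $q$ cannot be lowered. If $P=|z|^2$ and the charges are weak, real and close to the origin, the support is a disk from which $q$ small disks centered at the charges are removed. We shall see that the order $d^2$ is also attained.

\section{The support along a curve in a rational external field}

In this section the mass is fixed, and we drop the index $t$. The Cauchy transform
$$C(z)=\int\frac{d\mu(\zeta)}{z-\zeta}=2\,\frac{\partial g}{\partial z}$$
is continuous in $\C$ and holomorphic off $S$. By Proposition \ref{basic},
\begin{equation}\label{onK}
C(z)=a(z,\bar z),\qquad z\in K.
\end{equation}
An {\it algebraic curve of degree $k$} is the real zero set $Z$ of a squarefree real polynomial of degree $k\geq1$ in $x,y$. We write that polynomial as $p(z,\bar z)$. For such a curve the function $h$ in \eqref{Wv} is usually multivalued, even on the Riemann surface of $p$, so we work with the derivative of $v$ instead of $v$.

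\subsection{Counting the transversal crossings}

A point of $\partial S$ is {\it regular} if, near it, $S=K$ is the closure of one side of a regular analytic arc. A {\it crossing} is a regular point of $\partial S$ which is also a nonsingular point of $Z$, and at which the two curves are transversal.

\begin{proposition}\label{crossings}
Let $Q$ be rational of type $(m,q)$. Assume that $K$ is compact and $\Delta Q>0$ on $K$. Then an algebraic curve of degree $k$ has at most $2k(m+q)+8k^2m^2$ crossings.
\end{proposition}
\begin{proof}
Fix $\nu$ crossings. Let $X$ be the disjoint union of the compact Riemann surfaces of those irreducible components of $\{p(z,w)=0\}$ that contain a point $(z_0,\bar z_0)$, with $z_0$ one of these crossings. Near such a point, $X$ is the graph $w=\sigma(z)$ of the Schwarz function of $Z$, that is, of the holomorphic function equal to $\bar z$ on $Z$. Hence, on each component of $X$, the function $z$ is nonconstant and $B\not\equiv0$. Thus $a(z,w)$ is a meromorphic function on $X$, of total degree at most $k(m+q)$. Consider
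$$F=a(z,w)-C(z).$$
Since $C$ is bounded and continuous on the Riemann sphere, $F$ is a continuous map from $X$ to the sphere. The homotopy $a-sC$, $0\leq s\leq 1$, shows that its topological degree satisfies
\begin{equation}\label{degree}
\deg F\leq k(m+q).
\end{equation}
Where $z\notin S$, the map $F$ is meromorphic. Where $z\in S$, by \eqref{onK}, it coincides with the real rational map
$$G=\frac{A(z,w)}{B(z,w)}-\frac{A(z,\bar z)}{B(z,\bar z)}.$$

We first show that the crossings produce solutions of $F=\lambda$ with $z\notin S$. Near a crossing $z_0$, let $s$ be the Schwarz function of $\partial S$. Outside $S$ we have $C(z)=a(z,s(z))$, since both sides agree on $\partial S$. So there
$$F=a(z,\sigma(z))-a(z,s(z)).$$
The right-hand side is holomorphic near $z_0$ and vanishes at $z_0$. Its derivative at that point is $\frac12\Delta Q(z_0)(\sigma'(z_0)-s'(z_0))$, which is nonzero by transversality. Hence there is an open half-circle of directions $e^{i\theta}$ such that $F=\rho e^{i\theta}$ has a solution near $z_0$, outside $S$, for all small $\rho>0$, locally uniformly in $\theta$. By averaging, some direction belongs to at least $\nu/2$ of these half-circles. Therefore, for $\lambda$ in a nonempty open set, $F=\lambda$ has at least $\nu/2$ solutions with $z\notin S$.

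By Theorem \ref{sakai}, $\partial S$ has zero area. Using Sard's theorem, choose $\lambda$ in that open set so that it is a regular value both of $G$ and of the meromorphic part of $F$, and is not attained over $\partial S$. We also require that it is not attained at the finitely many points where $B(z,w)=0$, or $w=\infty$, or the curve $p=0$ is singular. Then $F^{-1}(\lambda)$ is finite, and $\deg F$ is the number of its points counted with orientation. Those with $z\notin S$ count positively. Those with $z\in S$ are nondegenerate solutions of
\begin{gather*}
p(z,w)=0,\\
A(z,w)B(z,\bar z)-A(z,\bar z)B(z,w)=\lambda B(z,w)B(z,\bar z).
\end{gather*}
These are four real equations in four real unknowns, of degrees at most $k,k,2m,2m$. By B\'ezout's theorem they have at most $4k^2m^2$ nondegenerate solutions. Together with \eqref{degree}, this gives $\nu/2-4k^2m^2\leq k(m+q)$.
\end{proof}

\subsection{The number of arcs on an algebraic curve}

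We can now state the main result, in which the assumptions of compactness, nondegeneracy and transversality are all removed.

\begin{theorem}\label{main}
Let $Q$ be a weakly admissible rational external field of type $(m,q)$, and let $Z$ be an algebraic curve of degree $k$. Then each of the sets $S\cap Z$ and $K\cap Z$ has at most
$$15k^2m^2+2kq$$
connected components.
\end{theorem}

\begin{remark}
Take $k=1$ and $N=15m^2+2q$. The indicator function of $S$ has variation at most $2N$ on every horizontal and vertical line. Hence the perimeter of $S$, in the sense of De Giorgi, is at most $8Nr$ in every disk of radius $r$. In the same way, the diameters of all the components of a compact support add up to at most $2N\operatorname{diam}S$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with $K$. Let $E_1$ consist of $n$ points in distinct components of $K\cap Z$. The curve $Z$ is a finite graph, possibly with unbounded edges, so only finitely many simple arcs in $Z$ join two points of $E_1$. On each such arc choose a point outside $K$, and call $E_2$ the set of chosen points. The points of $E_1$ lie in distinct components of $Z\setminus E_2$.

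Apply Lemma \ref{perturb}. The field $Q^\eps=Q+\eps|z|^2$ is again of type $(m,q)$, because only $A$ changes, into $A+2\eps wB$. It satisfies the assumptions of Proposition \ref{crossings}. Its support $S^\eps$ contains $E_1$ in its interior and misses $E_2$. By Theorem \ref{sakai} and compactness, all but finitely many points of $\partial S^\eps$ are regular. By Sard's theorem, for almost every translate $Z'$ of $Z$, every point of $Z'\cap\partial S^\eps$ is a crossing. If the translation is small, $S^\eps\cap Z'$ has at least $n$ components. Each of them either contains a crossing or is a whole component of $Z'$, and $Z'$ has at most $2k^2$ components. Thus
\begin{equation}\label{boundK}
n\leq 2k^2+2k(m+q)+8k^2m^2\leq12k^2m^2+2kq.
\end{equation}

We turn to $S$. We have $\Delta Q=T(z,\bar z)/B(z,\bar z)^2$, with $T$ a polynomial of degree at most $2m$, and $T\not\equiv0$ by Proposition \ref{basic}. For each irreducible factor $p_i$ of $p$, write $T=p_i^{j_i}T_i$, where $p_i$ does not divide $T_i$. Let $E$ consist of the singular points of $Z$ and of the points of $Z$ where $p_i=T_i=0$ for some $i$. Then $E$ has at most $k^2+2mk\leq3k^2m^2$ points, and the order of vanishing of $\Delta Q$ is locally constant on $Z\setminus E$.

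By \eqref{boundK}, $K\cap Z$ is a finite union of points and closed arcs. By Lemma \ref{shallow}, each component of $(K\cap Z)\setminus E$ is either contained in $S$ or disjoint from it. Consequently, a component of $S\cap Z$ either meets $E$ or is a component of $K\cap Z$. The theorem follows.
\end{proof}

\subsection{The case of a real analytic field}

If $Q$ is not rational, the intersections are still finite. The following statement is a planar counterpart of the theorem of Deift, Kriecherbauer and McLaughlin \cite{DKM}. Its content lies at the zeros of $\Delta Q$.

\begin{theorem}\label{analytic}
Let $Q$ be any weakly admissible external field, and let $\gamma\subset D$ be a compact regular analytic arc. Then $K\cap\gamma$ and $S\cap\gamma$ have finitely many components.
\end{theorem}
\begin{proof}
The properties of $u$ that we use are local and conformally invariant, so we may straighten analytic arcs.

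{\it Step 1.} Suppose that points $x_j$, lying in distinct components of $\gamma\setminus K$, converge to $x_0$. We claim that every neighborhood of $x_0$ contains a nondegenerate continuum $\Gamma\ni x_0$ such that
\begin{equation}\label{Gamma}
\Gamma\subset S,\qquad \Delta Q=W=v=0\quad\text{and}\quad\nabla W=\nabla v=0\quad\text{on }\Gamma,
\end{equation}
and such that $\Gamma$ is a Hausdorff limit of arcs $\Gamma_j\subset\{v>0\}\setminus K$.

Take $\gamma$ real, and let $\Omega$ be a small disk centered at $x_0$. By Lemma \ref{separate}, the $x_j$ lie in distinct components $U_j$ of $\{v>0\}\cap\Omega$. The semianalytic set $\{W<0\}\cap\Omega$ has finitely many components and is contained in $\{v>0\}$. So $W\geq0$ on $U_j$ for large $j$. Then $U_j$ misses $K$, the function $v$ is harmonic there, and $U_j$ must reach $\partial\Omega$. Choose arcs $\Gamma_j\subset U_j$ which start at $x_j$ and stop on reaching a fixed smaller concentric circle. Let $\Gamma$ be the limit of a subsequence.

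Every neighborhood of a point $\zeta\in\Gamma$ meets infinitely many $U_j$. Since $v$ is $C^1$, this forces $v(\zeta)=0$ and $\nabla v(\zeta)=0$. It also shows that $\{v>0\}$ is not semianalytic near $\zeta$. Hence $\zeta\in S$, and $W=u-v$ vanishes at $\zeta$ with its gradient. Moreover, $\zeta$ is neither an interior point of $S$ nor a regular point of $\partial S$. Indeed, $v=-W$ on $S$, and near a regular point the restriction of $v$ to the complement of $S$ extends analytically across $\partial S$. By Theorem \ref{sakai}, a point of $\Gamma$ with $\Delta Q>0$ would then be isolated in $\Gamma$, which is impossible. This proves \eqref{Gamma}.

{\it Step 2.} Assume that $K\cap\gamma$ has infinitely many components, so that Step 1 applies. Since $x_0\in S$, the analytic function $\Delta W=\Delta Q$ is not identically zero near $x_0$. Hence $\Gamma$ has a point near which the zero set of $W\Delta Q$ is a single regular analytic arc. Choose a new coordinate in which this point is $0$ and this arc is real, and take a small square $[-r,r]^2$.

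The arcs $\Gamma_j$ pass close to $0$ and leave the square, and inside it their distance to $\R$ tends uniformly to zero. After passing to a subsequence and using symmetry, each $\Gamma_j$ has a subarc that crosses the part $r/2\leq x\leq r$ of the square. In particular $[r/2,r]\subset\Gamma\subset K$. These subarcs miss $K$, so we may assume that they all lie above $\R$.

Fix $x\in(r/2,r)$, and let $\ell_x$ be a short vertical segment through $x$. Distinct components of $\ell_x\setminus K$ cannot accumulate at $x$. If they did, Step 1 applied to $\ell_x$ would give a continuum near $x$ in $\{\Delta Q=0\}$, hence a real interval, on which the function $\widetilde W$ associated with $\ell_x$ vanishes with its gradient. The harmonic function $W-\widetilde W$ would have zero Cauchy data on that interval. So $W=\widetilde W$ would vanish on $\ell_x$ near $x$, which is false. Therefore some segment $x+i(0,\delta_x)$ lies either in $K$ or in its complement. It lies in the complement, since it meets the arcs $\Gamma_j$.

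The sets $\{x: x+i(0,1/n)\text{ misses the interior of }K\}$ are relatively closed and cover $(r/2,r)$. By Baire's theorem, $K$ has no interior point in some rectangle $I\times(0,1/n)$ contained in the square. Since $\Delta Q\neq0$ there, Theorem \ref{sakai} shows that $S$ misses this rectangle. Thus $v$ is harmonic in it, with zero Cauchy data on $I$, and so $v\equiv0$. This is a contradiction, as the rectangle meets the arcs $\Gamma_j$.

Finally, either $\Delta Q\equiv0$ near $\gamma$, in which case $S\cap\gamma=\emptyset$, or the order of vanishing of $\Delta Q$ is constant on $\gamma$ outside a finite set. The assertion about $S$ then follows from Lemma \ref{shallow}, as in the proof of Theorem \ref{main}.
\end{proof}

Applied to the rays issuing from a point, the theorem shows that the boundary of the support cannot spiral or oscillate between two directions.

\begin{corollary}
For every $z_0\in D$, the indicator function of $(S-z_0)/r$ converges pointwise, as $r\to0$, to the indicator function of a cone. In particular, $S$ has a density at every point. If $Q$ is rational, the cone is a finite union of sectors and rays, up to its vertex.
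\end{corollary}
\begin{proof}
By Theorem \ref{analytic}, each ray from $z_0$ starts with an open segment which lies in $S$ or in its complement. The bound of Theorem \ref{main} for lines is preserved by dilations and by pointwise limits.
\end{proof}

\subsection{Sharpness of the bounds}

Sharpness in $q$ was observed in Section 2. The next example settles the dependence on $k$. It also shows that Theorem \ref{main} cannot be obtained from an algebraic equation for $\partial S$.

\begin{proposition}\label{transc}
Let $Q=|z|^4+|z|^2+x$ and $t>0$. No arc of the outer boundary of $S$ lies on an algebraic curve. For every $k$, some curve of degree at most $k$ meets $S$ in at least $k(k+3)/4$ components.
\end{proposition}
\begin{proof}
Since $\Delta Q>0$, it suffices to consider a regular arc. Suppose that the graph of its Schwarz function $s$ lies on an irreducible algebraic curve $Y\subset\C^2$. By \eqref{onK},
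$$4zs^2+2s+1=C(z).$$
The discriminant of this equation has a simple pole at infinity. Continuation around infinity, outside $S$, therefore exchanges the two roots. So $Y$ is invariant under $(z,w)\mapsto(z,-w-1/(2z))$. It is invariant under $(z,w)\mapsto(\bar w,\bar z)$, and hence also under $(z,w)\mapsto(-z-1/(2w),w)$. With $\rho=zw$, the composition of the two holomorphic involutions is
$$(z,\rho)\mapsto\Big(-\frac{2\rho}{2\rho+1}\,z,\ \rho\Big).$$
If $\rho$ were nonconstant on $Y$, a generic fiber of $\rho$ would be finite and yet contain an infinite orbit. So $\rho$ is constant and $C(z)=1+(4\rho^2+2\rho)/z$, which contradicts $C(\infty)=0$.

The monomials in $x,y$ of degree at most $k$ are thus linearly independent on the arc, and their Wronskian is nonzero at some point. Near that point, a suitable linear combination has $k(k+3)/2$ simple zeros. After the addition of a small constant, it defines a smooth curve $Z$ with that many crossings. Each component of $S\cap Z$ contains at most two of them.
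\end{proof}

The dependence on the degree of the field is less obvious, since the restriction of a polynomial of degree $d$ to a line has at most $d/2$ wells. The idea is that the polynomial can have about $d^2/8$ narrow wells {\it off} the line. The mass trapped in each of them acts as a repellent charge and opens a gap.

\begin{theorem}\label{lower}
Let $k,n\geq1$ and $N=k(k+1)/2$. There is an admissible polynomial field of degree at most $2k+2n$ such that, for $t=2$,
\begin{itemize}
\item[i)] some line meets each of $S$ and $K$ in at least $N+1$ components;
\item[ii)] $S$ has at least $n(N-1)$ components.
\end{itemize}
\end{theorem}

\begin{remark}
With $n=1$ we obtain $d(d-2)/8$ gaps on a line in every even degree $d\geq4$. So the constant in Theorem \ref{line} is asymptotically within a factor $4$ of the best one. With $k=2n$ we obtain at least $d^3/108$ components in degree $d=6n$, although a polynomial of degree $d$ has at most $(d-1)^2$ isolated local minima. On the real axis, by contrast, the number of cuts never exceeds the maximal number of wells.
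\end{remark}

\begin{proof}[Proof of Theorem \ref{lower}]
Fix points $-1<s_0<x_1<s_1<\dots<x_N<s_N<1$. The function
$$g_0(z)=\Re\Big(z^2-z\sqrt{z^2-1}+\log\big(z+\sqrt{z^2-1}\big)\Big)$$
is a constant minus the potential of the semicircle law. It is continuous and subharmonic, equals $\log|z|+O(1)$ at infinity, and satisfies $g_0\leq x^2$ on $\R$. Moreover, $g_0\geq\Re z^2+c|y|$ near each $s_j$, for some $c>0$. Fix $r\leq c/2$ so that this holds in the closed disks $D_j$ of center $s_j$ and radius $r$, and so that $3r<|s_j-x_i|$ for all $i,j$. Put $\delta=r^2/8$. Choose $\kappa,\eta_0>0$ such that $N\kappa\leq1$, $N\kappa\log(1/r)\leq\delta$, and
\begin{equation}\label{strip}
g_0(z)-\delta+N\kappa\log(|z|+2)\leq x^2,\qquad |y|\leq\eta_0.
\end{equation}
We shall take first $\eta>0$ small, with $4\eta\leq\min(\eta_0,r)$, and then $M$ large. Set
$$y_l=\frac{l\eta}{n+1},\qquad \Pi(y)=\prod_{l=1}^n\frac{y-y_l}{2\eta-y_l}.$$
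Choose points $\zeta_j$ within $\eta/2$ of $x_j+2i\eta$, with $1/2<\Pi(\Im\zeta_j)^2<2$, and in general position. Interpolation at these $N$ points by real polynomials in $x,y$ of degree at most $k-1$ is then uniquely solvable. Let $\ell_j$ be the Lagrange polynomials, and define
$$Q=x^2+\Pi(y)^2(MG-L),\qquad G=\sum_{j=1}^N\ell_j^2\,|z-\zeta_j|^2,\qquad L=\frac\kappa5\log M.$$
We have $G=O(|z-\zeta_j|^2)$ near $\zeta_j$. Since $\sum\ell_j=1$, we also have $G\geq N^{-2}\min_j|z-\zeta_j|^2$. Hence $Q$ grows at least quadratically, and its degree is at most $2k+2n$.

{\it A lower bound for $g$.} We claim that, for large $M$,
$$\varphi:=g_0-\delta+\kappa\sum_j\log|z-\zeta_j|\leq Q.$$
Where $MG\geq2L$ and $|y|\leq\eta_0$, this follows from \eqref{strip}. Where $MG\geq2L$ and $|y|>\eta_0$, we have $\Pi^2\geq1$ and $Q\geq MG/2\geq c'M(1+|z|^2)$, with $c'>0$ independent of $M$. Where $MG<2L$, the point $z$ is within $N\sqrt{2L/M}$ of some $\zeta_j$. There $Q\geq-2L=-\frac{2\kappa}5\log M$, while $\varphi\leq-\frac\kappa2\log M+O(\log\log M)$. The claim follows. Since $1+N\kappa\leq2$, Proposition \ref{basic} gives $\varphi\leq g$.

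{\it The points $s_j+iy_l$ belong to $S$.} For $\theta\in\{1/2,1\}$, consider the harmonic function
$$b_\theta(z)=\Re z^2-\theta\Re(z-s_j)^2=x^2-\theta(x-s_j)^2-(1-\theta)y^2.$$
On $\partial D_j$ we have $g_0-b_\theta\geq c|y|+\theta(r^2-2y^2)\geq r^2/2$, and $\varphi\geq g_0-r^2/4$. So $b_\theta(z-iy_l)<g(z)$ on $\partial D_j$ if $\eta$ is small. In $D_j$, for large $M$, we have $b_\theta(z-iy_l)\leq x^2\leq Q(z)$, with equalities at $s_j+iy_l$. By Proposition \ref{basic} iii), $b_\theta(z-iy_l)\leq g(z)$ in $D_j$, with equality at that point. If $g$ were harmonic near the point, it would coincide there with both of these functions. Hence $s_j+iy_l\in S$.

{\it A grid outside $K$.} We have $g\leq Q\leq1$ on $[-1,1]+iy_1$. Comparison with the Green function of this segment gives $g\leq C_0$ for $|z|\leq3$, with an absolute constant $C_0>0$. On the circle $|z-\zeta_j|=1/M$ we have $g\leq Q\leq-L/3$ for large $M$. By the maximum principle,
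$$g(z)\leq C_0+\frac{\kappa}{15}\log|z-\zeta_j|,\qquad 1/M\leq|z-\zeta_j|\leq1.$$
If $\eta$ is so small that $C_0+\frac\kappa{15}\log(3\eta)<0$, then $g<0\leq Q$ on the vertical segments $x_j+i[0,\eta]$. On the horizontal segments $[-1,1]+i(l+\frac12)\eta/(n+1)$, $0\leq l\leq n$, the field $Q$ tends uniformly to $+\infty$ with $M$. So none of these segments meets $K$.

The vertical segments separate the $N+1$ points $s_j+iy_1$ on the line $y=y_1$, which proves i). All the segments together bound $n(N-1)$ rectangles, each containing a point $s_j+iy_l$, which proves ii).
\end{proof}

\section{Auxiliary results from potential theory}\label{aux}

Here $Q$ is any weakly admissible external field in the sense of Section 1. We first recall the description of $g_t$ as an envelope, and Sakai's theorem. We then prove the two lemmas which were used to remove the nondegeneracy assumptions.

\subsection{The equilibrium potential as an envelope}

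The following facts are standard for admissible fields \cite{ST,HM}.

\begin{proposition}\label{basic}
i) The function $g_t$ is the largest subharmonic function in $\C$ which is at most $Q$ everywhere and at most $t\log|z|+O(1)$ at infinity. In particular, $g_t$ and $K_t$ increase with $t$.

ii) The measure $\mu_t$ has a locally bounded density, and $g_t\in C^1(\C)$. On $K_t$ we have $\nabla u_t=0$ and $\Delta Q\geq0$. The function $\Delta Q$ does not vanish identically near any point of $S_t$.

iii) Let $\varphi$ be continuous on a closed disk and subharmonic inside. If $\varphi\leq Q$ on the disk and $\varphi<g_t$ on its boundary, then $\varphi\leq g_t$ on the disk.
\end{proposition}
\begin{proof}
The Frostman inequalities \cite[Theorem 3.4]{BLW} state that $g_t\leq Q$ quasi-everywhere and $g_t\geq Q$ on $S_t$. By the sub-mean value property, the first one holds everywhere. The growth bound is in \cite[Lemma 4.6]{OSW}. For a mass $s<t$ the field is admissible, and i) is \cite[Theorem I.4.1]{ST}. Since $g_s\leq Q=g_t$ on $S_t$, the domination principle for unbounded supports \cite[Theorem 4.10]{OSW} gives $g_s\leq g_t$ in $\C$. If $\varphi$ is a competitor for the mass $t$, then $(s/t)\varphi+(1-s/t)\min Q$ is a competitor for the mass $s$. Letting $s\to t$, we obtain $\varphi\leq g_t$.

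If $z\in S_t$, the mean of $g_t$ on the circle of center $z$ and radius $r$ exceeds $g_t(z)=Q(z)$ by at most $O(r^2)$, locally uniformly in $z$. By Jensen's formula, the disk of radius $r/2$ has mass $O(r^2)$. So the density is locally bounded and $g_t$ is $C^1$. The gradient of $u_t$ vanishes at its minimum points. If $\Delta Q\leq0$ near a point of $K_t$, then $u_t$ is superharmonic there and so vanishes identically. In that neighborhood $\Delta Q=\Delta g_t\geq0$, so both Laplacians are zero. This gives the remaining assertions of ii).

For iii), replace $g_t$ by $\max(g_t,\varphi)$ inside the disk and apply i).
\end{proof}

\subsection{The boundary of the support where $\Delta Q>0$}

Let $z_0\in\partial K_t$ and $\Delta Q(z_0)>0$. Near $z_0$ we can write $2\,\partial Q/\partial z=a(z,\bar z)$ with $a$ holomorphic, and $\partial a/\partial w\neq0$. The equation $a(z,s)=2\,\partial g_t/\partial z$ thus defines a continuous function $s(z)$, which is holomorphic off $K_t$ and equal to $\bar z$ on $K_t$. Sakai \cite{Sakai} proved that a nonisolated boundary point with such a Schwarz function is a regular point, a degenerate point, a double point or a cusp. We use the following consequence.

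\begin{theorem}[Sakai]\label{sakai}
In some neighborhood of $z_0$, one of two cases occurs. Either $K_t$ is contained in an analytic arc, and then $z_0\notin S_t$. Or $K_t$ is the closure of its interior, $K_t=S_t$, and every point of $\partial S_t$ other than $z_0$ is regular.
\end{theorem}

\subsection{Perturbation to a nondegenerate field}

\begin{lemma}\label{perturb}
Let $E_1\subset K_t$ and $E_2\subset\C\setminus K_t$ be finite sets. There are $\eps>0$ and a mass $t_\eps$ such that the contact set $K^\eps$ of $Q^\eps=Q+\eps|z|^2$ is compact, contains $E_1$ in its interior, misses $E_2$, and satisfies $\Delta Q^\eps>0$ on $K^\eps$. In particular, $E_1$ lies in the interior of the support $S^\eps$.
\end{lemma}
\begin{proof}
Fix $R$ with $E_1\subset\{|z|<R\}$, and put $t_\eps=t+2\eps R^2$. The field $Q^\eps$ is admissible for every mass, so $K^\eps$ is compact. Let $g^\eps$ be the corresponding function \eqref{defu}. The function $\psi$, equal to $|z|^2$ for $|z|\leq R$ and to $R^2+2R^2\log(|z|/R)$ elsewhere, is subharmonic and at most $|z|^2$. Hence
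\begin{equation}\label{below}
g^\eps\geq g_t+\eps\psi.
\end{equation}

As $\eps$ decreases to $0$, the functions $g^\eps$ decrease to a subharmonic function which is at most $Q$. They are uniformly bounded above on a disk in $D$, so $g^\eps\leq t_\eps\log(2+|z|)+O(1)$ uniformly. By Proposition \ref{basic}, the limit is $g_t$. Thus $K^\eps$ misses $E_2$ for small $\eps$.

Let $z_0\in E_1$, and take a small closed disk $\Omega$ of center $z_0$ and radius $r$. For a small $\eta\in\C$, let $\ell_\eta$ be the first order Taylor polynomial of $Q(z)-Q(z-\eta)$ at $z_0+\eta$. The remainder is $O(|\eta|\,|z-z_0-\eta|^2)$ on $\Omega$. So, if $|\eta|$ is small compared with $\eps$, the subharmonic function
$$\varphi(z)=g_t(z-\eta)+\ell_\eta(z)+\eps\big(|z|^2-|z-z_0-\eta|^2\big)$$
satisfies $\varphi\leq Q^\eps$ on $\Omega$, with equality at $z_0+\eta$. As $\eta\to0$, it tends uniformly on $\partial\Omega$ to $g_t+\eps|z|^2-\eps r^2$, which is smaller than $g^\eps$ by \eqref{below}. Proposition \ref{basic} iii) now shows that $z_0+\eta\in K^\eps$ for all small $\eta$.

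Finally, choose $\eps$ so that $-4\eps$ is a regular value of $\Delta Q$. A point of $K^\eps$ with $\Delta Q^\eps=0$ would lie on the boundary of a disk in which $\Delta Q^\eps<0$. In that disk $Q^\eps-g^\eps$ is positive and superharmonic. By Hopf's lemma its gradient would not vanish at the point, contrary to Proposition \ref{basic} ii).
\end{proof}

\subsection{The support and the contact set along an arc}

\begin{lemma}\label{shallow}
Let $\gamma$ be a regular analytic arc through $z_0\in S_t$, along which $\Delta Q$ has a constant finite order of vanishing $j\geq0$. Then $z_0$ is not an endpoint of an open subarc of $\gamma$ contained in $K_t\setminus S_t$.
\end{lemma}
\begin{proof}
Take $\gamma$ real, and use the notation \eqref{Wv}. The function $\Delta W=\Delta Q$ is $y^j$ times a nonvanishing function, and $W$ has zero Cauchy data on $\R$. So $W$ is $y^{j+2}$ times a nonvanishing function in a small disk $\Omega$ centered at $z_0$.

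Suppose that such a subarc exists, and let $U$ be the component of $\Omega\setminus S_t$ that contains its part near $z_0$. In $U$, the function $v_t$ is harmonic and has zero Cauchy data on the subarc. Hence $u_t=W$ on $\overline U\cap\Omega$. The points of $\partial U\cap\Omega$ belong to $S_t$, so they are zeros of $W$, and thus real. It follows that $U$ contains both open half-disks. Then $S_t\cap\Omega$ has zero area, which is impossible because $\mu_t$ is absolutely continuous and $z_0\in S_t$.
\end{proof}

\end{document}
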